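\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\links}{\mathcal{L}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\hF}{\widehat{F}}

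\begin{document}
\title{Re-normalized link invariants and Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We re-normalize the Reshetikhin-Turaev invariant on an arbitrary proper ideal of a ribbon category, without using an ambidextrous object. The invariant takes its values in the group $\Ext^{-1}(\unit,\unit)$ of a Verdier quotient, and every scalar re-normalization comes from it by a unique linear form. For a thick ideal of an abelian category, the quotient can be formed in the derived category. It follows that modified traces on thick ideals are additive in exact sequences, and that on the ideal cut out by a regular sequence of cohomology classes they are classified by local cohomology. We also prove that all simple modules of a quantum group at a root of unity are ambidextrous, under the usual restrictions on the order of the root. The same holds for simple algebraic groups in large characteristic.
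\end{abstract}

\maketitle

\section{Introduction}
The Reshetikhin-Turaev invariant $F$ of a ribbon category $\cat$ vanishes on every link having a color in a proper ideal of $\cat$. Geer, Patureau-Mirand and Turaev showed how to recover information in this situation. Their main theorem \cite[Theorem 3]{GPT} starts from a simple object $J$ which is ambidextrous, that is, such that the two partial traces agree on $\End(J\otimes J)$. It assigns a modified dimension $\qd_J(V)$ to each simple object $V$ in a set $A(J)$, defined by the non-vanishing of an open Hopf link. It then states that $F'(L)=\qd_J(V)\langle T_V\rangle$ does not depend on the way a closed graph $L$ is cut into a $(1,1)$-graph $T_V$. Two questions remain: what are all the re-normalizations of $F$, and which simple objects are ambidextrous?

Later work reformulated the first question. Geer, Kujawa and Patureau-Mirand \cite{GKP1} extended $\qd_J$ to a modified trace on the ideal generated by $J$, and asked which objects and ideals carry such traces. The traces on any ideal form the dual of an admissible skein module \cite{CGP}, which is given by generators and relations. For the ideal of projective objects they are completely understood \cite{GKP2,BBG,GKP3,SS}. On other ideals, particular traces have been constructed from ambidextrous objects, by pull-back \cite{BGR}, and by deformation \cite{HW}. On the second question, Serganova \cite{Se} and Kujawa \cite{Ku} proved that the simple modules of $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$ are ambidextrous. For quantum groups at roots of unity, the earlier results we know of concern simple modules of non-zero dimension \cite{GPT}, projective modules \cite{GKP2} and tilting modules \cite{HW}.

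We approach both questions through homological algebra. For any proper ideal $I$ and any closed graph $L$ with a color in $I$ we define
$$\hF(L)\in \Ext^{-1}_{\QQ}(\unit,\unit),$$
where $\QQ$ is the quotient of the homotopy category of $\cat$ by the complexes with terms in $I$. No color has to be simple or ambidextrous. The linear forms on this group correspond bijectively to the scalar re-normalizations of $F$ on $I$, among which is $F'$. The main point of Theorem \ref{T:Main} is that, when $\cat$ is abelian and $I$ is thick, the homotopy category may be replaced by the \emph{derived} category. The group of values is then a Tate cohomology group and can be computed. For example, let $\zeta_1,\dots,\zeta_r$ be a regular sequence in $H=\Ext^*_\cat(\unit,\unit)$ and let $I$ consist of the objects on which these classes are nilpotent. Theorem \ref{T:local} gives
$$\Ext^{-1}_{\QQ}(\unit,\unit)\cong \mathrm{H}^r_{(\zeta_1,\dots,\zeta_r)}(H)^{-r},$$
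the part of degree $-r$ of a local cohomology module.

Three families of examples are worked out. For the small quantum group, we consider the modules supported on a complete intersection in the nilpotent cone. There is no non-zero trace on this ideal if the codimension is odd, and there is an infinite dimensional space of traces if it is even and not maximal. For Lusztig's quantum group, we show that \emph{every} simple module is ambidextrous, and we prove the analogue of the generalized Kac-Wakimoto conjecture of \cite{GKP1}. Ambidexterity passes to the small quantum group. In the last example we prove it for the simple modules of a simple algebraic group, and of its restricted Lie algebra, in large characteristic. The last two examples combine our results with the traces of Heidersdorf and Wenzl \cite{HW} and a computation of Drupieski, Nakano and Parshall \cite{DNP}.

Section \ref{S:prelim} collects known facts on ideals and traces. The invariant $\hF$ is constructed in Section \ref{S:inv}. Its additivity and its relation to local cohomology are proved in Section \ref{S:prop}. The examples are in Section \ref{S:ex}.

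\section{Ribbon Ab-categories, ideals and traces}\label{S:prelim}

Let $\cat$ be an essentially small, additive, strict ribbon Ab-category (see \cite{Tu}) whose ground ring $K=\End(\unit)$ is a field. The categories of \cite{GPT} take this form after adding direct sums and extending scalars to the field of fractions. We write $c_{U,V}$ for the braiding and $b_V:\unit\to V\otimes V^*$, $d'_V:V\otimes V^*\to\unit$ for two of the duality morphisms. The partial traces of $f\in\End(U\otimes V)$ are
$$\tr_R(f)=(\Id_U\otimes d'_V)(f\otimes\Id_{V^*})(\Id_U\otimes b_V),\qquad \tr_L(f)=\tr_R(c_{U,V}\,f\,c_{U,V}^{-1}).$$
An object $V$ is \emph{simple} if $\End(V)=K\Id_V$, and \emph{ambidextrous} if $\tr_L=\tr_R$ on $\End(V\otimes V)$. When we call $\cat$ \emph{abelian}, we also require that $\unit$ has no non-zero proper subobject. The tensor product is then exact.

An \emph{ideal} is a full subcategory $I$ closed under finite direct sums, retracts, and tensor products with arbitrary objects. It is \emph{proper} if $\unit\notin I$. In this case every composition $\unit\to X\to\unit$ with $X\in I$ is zero. The retracts of the objects $J\otimes X$ form an ideal $I_J$. An ideal of an abelian $\cat$ is \emph{thick} if, whenever it contains two terms of a short exact sequence, it contains the third.

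Following \cite{GKP1}, a \emph{trace} on $I$ with values in a vector space $N$ is a family of linear maps $t_V:\End(V)\to N$, $V\in I$, such that
$$t_U(gf)=t_V(fg),\qquad t_{V\otimes W}(k)=t_V(\tr_R(k))$$
for $U,V\in I$, $W\in\cat$, $f:U\to V$, $g:V\to U$ and $k\in\End(V\otimes W)$. Unless otherwise stated, $N=K$.

Let $\links_I$ be the set of closed $\cat$-colored ribbon graphs having an edge with a color $V\in I$. Cutting such an edge of $L$ gives a $(1,1)$-ribbon graph $T_V$, which is determined up to isotopy by $L$ and the edge. The following lemma is known, see \cite{GPV,CGP}.

\begin{lemma}\label{L:cut}
A family of linear maps $t_V:\End(V)\to N$, $V\in I$, is a trace if and only if, for all $L\in\links_I$, the element $t_V(F(T_V))$ is independent of the edge that is cut.
\end{lemma}
\begin{proof}
Let $t$ be a trace. Cutting two edges with colors $U,V\in I$ gives $f\in\End(U\otimes V)$, and
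$$t_U(\tr_R f)=t_{U\otimes V}(f)=t_{V\otimes U}(c_{U,V}fc_{U,V}^{-1})=t_V(\tr_L f).$$
Conversely, the first axiom follows by cutting in two ways a circle with coupons $f$ and $g$. For the second, take a circle colored by $V\otimes W$ with a coupon $k$, and use two identity coupons to split a part of it into edges colored by $V$ and $W$.
\end{proof}

We call the invariant $L\mapsto t_V(F(T_V))$ a \emph{re-normalization of $F$ on $I$}. It determines $t$, as one sees on circles with one coupon.

Let $\JJ$ be a full additive subcategory of an essentially small $K$-linear category with a distinguished object $\unit$. Denote by $\Sk(\JJ)$ the vector space generated by symbols $[\varepsilon,\eta]$, where $\eta:\unit\to X$, $\varepsilon:X\to\unit$ and $X\in\JJ$. The relations are bilinearity and
\begin{equation}\label{E:rel}
[\varepsilon f,\eta]=[\varepsilon,f\eta]\quad\text{for every morphism $f$ of $\JJ$}.
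\end{equation}
Since $\JJ$ has direct sums, every element of $\Sk(\JJ)$ is a single symbol. For $V\in I$ and $f\in\End(V)$ put
$$\tau_V(f)=[d'_V,(f\otimes\Id_{V^*})b_V]\in\Sk(I).$$
The next lemma is an algebraic form of \cite[Theorem 3.1]{CGP}. For descriptions of admissible skein modules by coends of this kind, see \cite{RST,MW}.

\begin{lemma}\label{L:univ}
The family $\tau$ is a trace whose values span $\Sk(I)$. Every trace on $I$ with values in $N$ is $\phi\circ\tau$ for a unique linear map $\phi:\Sk(I)\to N$.
\end{lemma}
\begin{proof}
For $f:U\to V$ we have $(f\otimes\Id)b_U=(\Id\otimes f^*)b_V$ and $d'_U(\Id\otimes f^*)=d'_V(f\otimes\Id)$. Therefore
$$\tau_U(gf)=[d'_U,(g\otimes f^*)b_V]=[d'_V(f\otimes\Id),(g\otimes\Id)b_V]=\tau_V(fg).$$
The second axiom follows from $d'_{V\otimes W}=d'_V(\Id\otimes d'_W\otimes\Id)$ by moving the factor $\Id\otimes d'_W\otimes\Id$ across the symbol. The values span because
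$$\tau_X(\eta\varepsilon)=[d'_X,(\Id_X\otimes\varepsilon^*)\eta]=[\varepsilon,\eta].$$
Given a trace $t$, set $\phi[\varepsilon,\eta]=t_X(\eta\varepsilon)$. This respects \eqref{E:rel}. As $\tr_R(b_Vd'_V)=\Id_V$, we get $\phi(\tau_V(f))=t_{V\otimes V^*}((f\otimes\Id)b_Vd'_V)=t_V(f)$.
\end{proof}

\section{The invariant $\hF$ of closed ribbon graphs}\label{S:inv}

Let $\EE$ be an essentially small $K$-linear triangulated category with a distinguished object $\unit$, and let $\JJ$ be a full triangulated subcategory. We write $\Ext^{-1}(\unit,\unit)=\Hom(\unit[1],\unit)$. Let $\Lambda(\JJ)$ be the category of pairs $(X,\varepsilon)$ with $X\in\JJ$ and $\varepsilon:X\to\unit$. Its morphisms $(X,\varepsilon)\to(X',\varepsilon')$ are the $u:X\to X'$ with $\varepsilon'u=\varepsilon$. Part (2) of the following lemma is modeled on the description of Tate cohomology in degree $-1$ as the kernel of a norm map, cf.\ \cite{Bu}.

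\begin{lemma}\label{L:tate}
\begin{enumerate}
\item The category $\Lambda(\JJ)$ is filtered, and $\Sk(\JJ)$ is the colimit of $\Hom(\unit,X)$ over $(X,\varepsilon)\in\Lambda(\JJ)$.
\item If $\Ext^{-1}_\EE(\unit,\unit)=0$, there is an exact sequence
$$0\to\Ext^{-1}_{\EE/\JJ}(\unit,\unit)\xrightarrow{\ \delta\ }\Sk(\JJ)\to\End_\EE(\unit),$$
whose last map is $[\varepsilon,\eta]\mapsto\varepsilon\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any two pairs map to their direct sum. If $u,u':(X,\varepsilon)\to(X',\varepsilon')$, then $\varepsilon'$ factors through the cone of $u-u'$, and the map to this cone equalizes $u$ and $u'$. So $\Lambda(\JJ)$ is filtered.

Let $\langle\varepsilon,\eta\rangle$ be the class in the colimit of $\eta$ placed at $(X,\varepsilon)$. The colimit is presented by linearity in $\eta$ and the relations \eqref{E:rel}. Linearity in $\varepsilon$ follows from these, by means of the morphisms $\kappa\Id:(X,\kappa\varepsilon)\to(X,\varepsilon)$ for $\kappa\in K$ and
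$$(X,\varepsilon_1+\varepsilon_2)\to(X\oplus X,(\varepsilon_1,\varepsilon_2))\leftarrow(X,\varepsilon_i).$$

(2) A morphism $\unit[1]\to\unit$ of the Verdier quotient $\EE/\JJ$ is a fraction $s^{-1}g$, where $g:\unit[1]\to E$ and $s$ lies in a distinguished triangle
\begin{equation}\label{E:tri}
X\xrightarrow{\ \varepsilon\ }\unit\xrightarrow{\ s\ }E\xrightarrow{\ w\ }X[1],\qquad X\in\JJ.
\end{equation}
Set $\delta(s^{-1}g)=[\varepsilon,\eta]$, where $\eta[1]=wg$. Let $(\varepsilon',s',w')$ be another such triangle with $s'=ks$. There is $u:X\to X'$ with $\varepsilon'u=\varepsilon$ and $u[1]w=w'k$. So the fraction $s'^{-1}(kg)$ gives $[\varepsilon',u\eta]=[\varepsilon,\eta]$. Thus $\delta$ is well defined. It is linear because two fractions have a common denominator.

By the long exact sequence of \eqref{E:tri}, a morphism $\eta:\unit\to X$ satisfies $\varepsilon\eta=0$ if and only if $\eta[1]=wg$ for some $g$. This gives exactness at $\Sk(\JJ)$.

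Suppose that $\delta(s^{-1}g)=0$. By (1) there is $u:(X,\varepsilon)\to(X',\varepsilon')$ with $u\eta=0$. Complete $(u,\Id_\unit)$ to a morphism of triangles by $k:E\to E'$. Then $w'kg=(u\eta)[1]=0$. So $kg$ is the composition of $s'$ with an element of $\Hom_\EE(\unit[1],\unit)=0$. Hence $s^{-1}g=s'^{-1}(kg)=0$.
\end{proof}

Let $\KK$ be the homotopy category of bounded complexes in $\cat$. For an ideal $I$, the complexes with terms in $I$ form a full triangulated subcategory $\KK(I)$.

\begin{lemma}\label{L:homotopy}
The natural map $\Sk(I)\to\Sk(\KK(I))$ is bijective. Its inverse sends $[\varepsilon,\eta]$ to $[\varepsilon^0,\eta^0]$.
\end{lemma}
\begin{proof}
If $\eta$ is null-homotopic, then $\eta^0=\partial k$ for some $k:\unit\to X^{-1}$, and $[\varepsilon^0,\eta^0]=[\varepsilon^0\partial,k]=0$. The same holds if $\varepsilon$ is null-homotopic. So the formula defines a linear map, and it is a left inverse.

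Let $j:X^{\geq0}\to X$ be the subcomplex of terms of degree $\geq 0$, and let $p:X^{\geq0}\to X^0$ be the projection. Then $\eta=j\eta'$ for a chain map $\eta'$, and $\varepsilon j=\varepsilon^0p$. Hence $[\varepsilon,\eta]=[\varepsilon^0p,\eta']=[\varepsilon^0,\eta^0]$ in $\Sk(\KK(I))$.
\end{proof}

In the next three statements $\cat$ is abelian and $I$ is a non-zero thick ideal. Let $\DD$ be the bounded derived category of $\cat$, and let $\DD(I)$ be its full subcategory with the same objects as $\KK(I)$. Adding isomorphic objects to $\DD(I)$ changes neither $\Sk$ nor the Verdier quotient, and we do so when convenient.

\begin{lemma}\label{L:res}
Let $X\in\KK(I)$ and $Y\in\KK$. If there is a quasi-isomorphism $X\to Y$, then there is a quasi-isomorphism $Y\to Y'$ with $Y'\in\KK(I)$. The same is true with both arrows reversed. Moreover, $\DD(I)$ is a triangulated subcategory of $\DD$.
\end{lemma}
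\begin{proof}
Take a non-zero $V\in I$. The morphisms $b_V$ and $d'_V$ are non-zero, so they are a monomorphism and an epimorphism respectively. Hence every object $M$ is both a subobject and a quotient of $M\otimes V\otimes V^*\in I$.

By the usual construction of resolutions, there is a quasi-isomorphism $Y\to Z$, where $Z$ is bounded below with terms in $I$. The cone of $X\to Z$ is exact and bounded below, with terms in $I$. By thickness and induction on the degree, its objects of cycles are in $I$. In large degrees these are the objects of cycles of $Z$. So for large $n$ we may take
$$Y'=(\cdots\to Z^{n-1}\to\ker\partial^n\to0).$$
The second statement is dual. By the first statement, any morphism of $\DD(I)$ is a fraction $s^{-1}f$ with $s$ and $f$ in $\KK(I)$. Its cone is isomorphic to the cone of $f$.
\end{proof}

A morphism $\unit\to X$ of $\DD$ becomes a chain map after $X$ is replaced by a larger complex. The difficulty is that a given chain map $X\to\unit$ need not extend to that complex. The following lemma chooses the larger complex so that it does.

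\begin{lemma}\label{key}
Let $(X,\varepsilon)\in\Lambda(\KK(I))$.
\begin{enumerate}
\item If $\eta\in\Hom_\DD(\unit,X)$, there is $u:(X,\varepsilon)\to(X',\varepsilon')$ in $\Lambda(\KK(I))$ such that $u\eta$ is represented by a chain map.
\item If $\eta\in\Hom_\KK(\unit,X)$ vanishes in $\DD$, there is such a $u$ with $u\eta=0$ in $\KK$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a quasi-isomorphism $s:X\to Y$ such that $s\eta$ is represented by a chain map in case (1), and is zero in $\KK$ in case (2). By Lemma \ref{L:res} we may assume that $Y\in\KK(I)$. After adding the cone of $\Id_X$ to $Y$, we may also assume that $s$ is a monomorphism in each degree. Then $Q=Y/X$ is bounded and exact. Its terms, and therefore its objects of cycles, are in $I$. Consider the exact subcomplex
$$Q'=(\cdots\to Q^{-2}\to Q^{-1}\to\ker\partial^0_Q\to0)$$
and let $X'\subset Y$ be its preimage. The terms of $X'$ are extensions of objects of $I$, so $X'\in\KK(I)$. The inclusion $u:X\to X'$ is a quasi-isomorphism, and hence so is the inclusion $X'\to Y$.

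The subcomplex $X'$ contains $Y^{-1}$ and $\ker\partial^0_Y$. Thus $\Hom_\KK(\unit,X')\to\Hom_\KK(\unit,Y)$ is bijective. It follows that $u\eta$ has the required property in both cases.

It remains to extend $\varepsilon$ to $X'$. A chain map $X\to\unit$ is the same as a morphism $X^0/\partial X^{-1}\to\unit$. Deleting the terms of positive degree gives an exact sequence of complexes
$$0\to X^{\leq0}\to X'^{\leq0}\to Q'\to0.$$
Since $Q'$ is exact, the induced map $X^0/\partial X^{-1}\to X'^0/\partial X'^{-1}$ on cohomology in degree zero is an isomorphism. So $\varepsilon=\varepsilon'u$ for a chain map $\varepsilon'$.
\end{proof}

\begin{prop}\label{P:derived}
The natural map $\Sk(I)\to\Sk(\DD(I))$ is bijective.
\end{prop}
\begin{proof}
Let $M$ be the colimit of $\Hom_\DD(\unit,X)$ over $(X,\varepsilon)\in\Lambda(\KK(I))$. Denote its elements by $\langle\varepsilon,\eta\rangle$. This expression is bilinear, as in Lemma \ref{L:tate}. The map in question is the composition
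$$\Sk(I)\to\Sk(\KK(I))\to M\to\Sk(\DD(I)).$$
The first arrow is bijective by Lemma \ref{L:homotopy}. The second is a map between filtered colimits over the same category. It is surjective by Lemma \ref{key}(1) and injective by Lemma \ref{key}(2). We construct an inverse $\psi$ of the third.

Let $X\in\KK(I)$, and let $\eta:\unit\to X$ and $\varepsilon:X\to\unit$ be morphisms of $\DD$. By Lemma \ref{L:res} we can write $\varepsilon=\varepsilon_1s_1^{-1}$, where $X_1\in\KK(I)$, $s_1:X_1\to X$ is a quasi-isomorphism and $\varepsilon_1$ is a chain map. Set
$$\psi[\varepsilon,\eta]=\langle\varepsilon_1,s_1^{-1}\eta\rangle.$$
If also $\varepsilon=\varepsilon_2s_2^{-1}$, there are quasi-isomorphisms $u_i:X_3\to X_i$ with $s_1u_1=s_2u_2$ and $\varepsilon_1u_1=\varepsilon_2u_2$ in $\KK$. By Lemma \ref{L:res} we may take $X_3\in\KK(I)$. Then $\langle\varepsilon_i,s_i^{-1}\eta\rangle=\langle\varepsilon_iu_i,(s_iu_i)^{-1}\eta\rangle$ is independent of $i$. Bilinearity follows by taking common denominators.

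To check \eqref{E:rel}, let $f:Y\to X$ be a morphism of $\DD(I)$ and let $\eta:\unit\to Y$. Write $s_1^{-1}f=f_1s^{-1}$, where $f_1$ and the quasi-isomorphism $s$ are in $\KK(I)$. Then
$$\psi[\varepsilon f,\eta]=\langle\varepsilon_1f_1,s^{-1}\eta\rangle=\langle\varepsilon_1,s_1^{-1}f\eta\rangle=\psi[\varepsilon,f\eta].$$
So $\psi$ is well defined, and on symbols it is inverse to $M\to\Sk(\DD(I))$.
\end{proof}

We now define the invariant. Let $I$ be a proper ideal, and let $\QQ$ be one of the following Verdier quotients:
\begin{enumerate}
\item[(a)] $\QQ=\KK/\KK(I)$, with no further assumption;
\item[(b)] $\QQ=\DD/\DD(I)$, when $\cat$ is abelian and $I$ is non-zero and thick.
\end{enumerate}
Cut an edge of $L\in\links_I$ with a color $V\in I$. Let $E$ be the complex $d'_V:V\otimes V^*\to\unit$, placed in degrees $-1$ and $0$. The inclusion $s:\unit\to E$ is invertible in $\QQ$. Since
$$d'_V\,(F(T_V)\otimes\Id_{V^*})\,b_V=F(L)=0,$$
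the morphism $(F(T_V)\otimes\Id_{V^*})b_V$ is a chain map $g:\unit[1]\to E$.

\begin{theorem}\label{T:Main}
In both cases {\rm(a)} and {\rm(b)}, the element
$$\hF(L)=s^{-1}g\in\Ext^{-1}_\QQ(\unit,\unit)$$
depends only on the isotopy class of $L\in\links_I$. These elements span $\Ext^{-1}_\QQ(\unit,\unit)$. The assignment $\phi\mapsto\phi\circ\hF$ is an isomorphism from the dual of $\Ext^{-1}_\QQ(\unit,\unit)$ onto the space of $K$-valued re-normalizations of $F$ on $I$, that is, onto the space of traces on $I$.
\end{theorem}
\begin{proof}
Let $\JJ$ be $\KK(I)$ in case (a) and $\DD(I)$ in case (b). By Lemma \ref{L:homotopy} and Proposition \ref{P:derived}, $\Sk(\JJ)=\Sk(I)$. As $I$ is proper, the map $\Sk(\JJ)\to\End(\unit)$ is zero. There are no non-zero morphisms $\unit[1]\to\unit$ in $\KK$ or $\DD$. So Lemma \ref{L:tate} gives an isomorphism $\delta:\Ext^{-1}_\QQ(\unit,\unit)\to\Sk(I)$. Taking for $w$ in \eqref{E:tri} the projection $E\to(V\otimes V^*)[1]$, we get $\delta(s^{-1}g)=\tau_V(F(T_V))$. The theorem now follows from Lemmas \ref{L:cut} and \ref{L:univ}.
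\end{proof}

The invariant $F'$ of \cite{GPT} is a specialization of $\hF$. Indeed, let $J$ be simple and ambidextrous with $\dim_\cat(J)=0$ (otherwise $F'$ is a multiple of $F$). The categorical trace vanishes on $I_J$, so this ideal is proper. If $V\in A(J)$, the open Hopf link is a non-zero multiple of $\Id_V$ which factors through $V\otimes J\otimes J^*$. So $A(J)\subset I_J$. By \cite{GKP1}, the ideal $I_J$ has a unique trace $t$ with $t_J(\Id_J)$ equal to the normalizing constant $d_0$ of \cite{GPT}. Cutting the Hopf link in two ways gives $t_V(\Id_V)=\qd_J(V)$. Hence $F'=\phi\circ\hF$ for the linear form $\phi$ corresponding to $t$.

\section{Properties of $\hF$}\label{S:prop}

In this section $\cat$ is abelian. The categories $\KK$ and $\DD$ are ribbon, with the usual sign rule for complexes.

\begin{prop}\label{P:lef}
Let $I$ be a non-zero thick ideal, $V\in I$ and $f\in\End(V)$. Let $g$ be a chain endomorphism of $X\in\KK(I)$ such that $(X,g)$ is isomorphic to $(V,f)$ in $\DD$. Then every trace $t$ on $I$ satisfies
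$$t_V(f)=\sum_i(-1)^i\,t_{X^i}(g^i).$$
\end{prop}
\begin{proof}
Define $\tau_X(g)\in\Sk(\DD(I))$ by the same formula as before. The first computation in the proof of Lemma \ref{L:univ}, done in $\DD$, gives $\tau_V(f)=\tau_X(g)$. By Proposition \ref{P:derived} this equality holds in $\Sk(\KK(I))$. The term of degree zero of $X\otimes X^*$ is $\bigoplus_i X^i\otimes(X^i)^*$. On the $i$th summand, $b_X$ and $d'_X$ are $b_{X^i}$ and $d'_{X^i}$ up to signs whose product is $(-1)^i$. So Lemma \ref{L:homotopy} gives $\tau_V(f)=\sum_i(-1)^i\tau_{X^i}(g^i)$ in $\Sk(I)$. Now apply Lemma \ref{L:univ}.
\end{proof}

\begin{corollary}
Let $0\to V'\to V\to V''\to0$ be an exact sequence in a non-zero thick ideal $I$, and let $(f',f,f'')$ be an endomorphism of it. Then $t_V(f)=t_{V'}(f')+t_{V''}(f'')$ for every trace $t$ on $I$. If $I$ is proper and the links $L',L,L''$ differ only in that one component is colored by $V',V,V''$ respectively, then $\hF(L)=\hF(L')+\hF(L'')$.
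\end{corollary}
\begin{proof}
Apply Proposition \ref{P:lef} to $V''$ and the complex $V'\to V$ in degrees $-1,0$. For the second claim, cut the given component and note that $F(T_V)$ is natural in its color $V$.
\end{proof}

The thick ideals in the next proposition were studied by Gruber \cite{Gr} in the case of tilting modules.

\begin{prop}\label{P:tilt}
Let $\TT\subset\cat$ be a full additive ribbon subcategory, closed under retracts, such that the natural functor from its bounded homotopy category to $\DD$ is an equivalence. Let $N$ be a non-zero ideal of $\TT$. The objects of $\cat$ which are isomorphic in $\DD$ to a bounded complex with terms in $N$ form a thick ideal $\overline N$. Every trace on $N$ extends uniquely to a trace on $\overline N$.
\end{prop}
\begin{proof}
Let $\JJ\subset\DD$ be the essential image of $\KK(N)$. It is triangulated and stable under tensor products with objects of $\DD$. Idempotents split in $N$, hence in $\KK(N)$ by \cite{BS}, so $\JJ$ is closed under retracts. Therefore $\overline N=\cat\cap\JJ$ is a thick ideal. It contains $N$, so $\DD(\overline N)=\JJ$. Lemma \ref{L:homotopy} applied to $\TT$ and Proposition \ref{P:derived} show that both $\Sk(N)\to\Sk(\JJ)$ and $\Sk(\overline N)\to\Sk(\JJ)$ are bijective. So $\Sk(N)\to\Sk(\overline N)$ is bijective, and Lemma \ref{L:univ} applies.
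\end{proof}

Next we compute the group of values of $\hF$ for ideals defined by cohomology. The ring $H=\bigoplus_n\Hom_\DD(\unit,\unit[n])$ is graded commutative. Its even part acts, through the tensor product, on $\Hom^*(X,Y)=\bigoplus_n\Hom_\DD(X,Y[n])$, and composition is bilinear for this action. Let $\zeta=(\zeta_1,\dots,\zeta_r)$, $r\geq1$, be homogeneous elements of $H$ of positive even degrees $e_1,\dots,e_r$. Set
$$I(\zeta)=\{V\in\cat:\ \zeta_j^n\otimes\Id_V=0\text{ for all $j$ and all large $n$}\}.$$
The proof below uses Koszul objects in the manner of Rickard \cite{Ri} and Benson, Iyengar and Krause \cite{BIK}.

\begin{theorem}\label{T:local}
Suppose that $\cat$ has a non-zero projective object and that $\zeta$ is a regular sequence in $H$. Then $I=I(\zeta)$ is a non-zero proper thick ideal, and
$$\Ext^{-1}_{\DD/\DD(I)}(\unit,\unit)\cong\mathrm{H}^r_{(\zeta)}(H)^{-r}.$$
The traces on $I$ form the dual of this space. The space itself has dimension
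\begin{equation}\label{E:dim}
\sum_{m_1,\dots,m_r\geq1}\dim_K\big(H/(\zeta)\big)^{m_1e_1+\dots+m_re_r-r}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\JJ\subset\DD$ be defined by the same condition as $I$. Then $X\in\JJ$ if and only if every module $\Hom^*(X,Y)$ is killed by a power of each $\zeta_j$. So $\JJ$ is triangulated and closed under retracts. It is also closed under tensor products with arbitrary objects. Hence $I=\cat\cap\JJ$ is a thick ideal. It contains the projective objects because $e_j>0$, and it is proper because $\zeta_1$ is not nilpotent.

We have $\DD(I)=\JJ$. Indeed, any $X\in\JJ$ has a bounded above resolution with terms in $I$. Truncating it in a very negative degree gives a bounded complex, isomorphic to $X$ in $\DD$, whose terms are in $I$ except possibly the lowest one. As $\JJ$ is triangulated, that term is in $\JJ$ too.

For $n\geq1$ choose distinguished triangles
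$$A_{j,n}\to\unit\xrightarrow{\ \zeta_j^n\ }\unit[ne_j]\to A_{j,n}[1].$$
Choose also morphisms $A_{j,n}\to A_{j,n+1}$ which, together with $\Id_\unit$ and $\zeta_j$, form morphisms of triangles. By the long exact sequence, $\zeta_j^{2n}$ kills $\Hom^*(X,A_{j,n})$ for all $X$, and in particular it kills $\Id_{A_{j,n}}$. Thus $A_{r,n_r}\otimes\dots\otimes A_{1,n_1}\in\JJ$. Put $\Gamma_0(X)=\Hom^*(X,\unit)$ and
$$\Gamma_j(X)=\varinjlim_{n_1,\dots,n_j}\Hom^*(X,A_{j,n_j}\otimes\dots\otimes A_{1,n_1}).$$
Tensor the triangles for $\zeta_j$ with the remaining factors and pass to the colimit. This gives long exact sequences, natural in $X$,
\begin{equation}\label{E:les}
\cdots\to\Gamma_j(X)^i\to\Gamma_{j-1}(X)^i\to\big(\Gamma_{j-1}(X)[\zeta_j^{-1}]\big)^i\to\Gamma_j(X)^{i+1}\to\cdots
\end{equation}
For $X\in\JJ$ the localized terms vanish, so $\Hom(X,\unit)=\Gamma_r(X)^0$. Thus the functor $\Hom(-,\unit)$ on $\JJ$ is a colimit of functors represented by objects of $\JJ$. By definition $\Sk(\JJ)$ is the coend $\int^{X\in\JJ}\Hom(X,\unit)\otimes\Hom(\unit,X)$. Coends commute with colimits, so the Yoneda lemma gives
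$$\Sk(\JJ)=\varinjlim\Hom(\unit,A_{r,n_r}\otimes\dots\otimes A_{1,n_1})=\Gamma_r(\unit)^0.$$

Let $M_0=H$ and let $M_j$ be the cokernel of $M_{j-1}\to M_{j-1}[\zeta_j^{-1}]$. The \v{C}ech description of local cohomology gives $M_r=\mathrm{H}^r_{(\zeta)}(H)$. We claim that $M_j$ has an exhaustive well-ordered filtration whose quotients are
$$\big(H/(\zeta_1,\dots,\zeta_j)\big)\,\zeta_1^{-m_1}\cdots\zeta_j^{-m_j},\qquad m_1,\dots,m_j\geq1,$$
each occurring once. Assume this for $j-1$. By regularity $\zeta_j$ is injective on the quotients. So it is injective on $M_{j-1}$, and $M_{j-1}/\zeta_jM_{j-1}$ is filtered by their reductions modulo $\zeta_j$. The claim for $j$ follows by filtering $M_j$ by the submodules $\zeta_j^{-m}M_{j-1}/M_{j-1}$.

Since $\zeta_j$ is injective on $M_{j-1}$, induction and \eqref{E:les} give isomorphisms $\Gamma_j(\unit)^{i+j}\cong M_j^i$, compatible with the action of the even part of $H$. Hence $\Sk(\JJ)\cong M_r^{-r}$, and the filtration gives \eqref{E:dim}. Theorem \ref{T:Main} and its proof give the remaining statements.
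\end{proof}

\section{Examples}\label{S:ex}

Let $\g$ be a simple complex Lie algebra with root system $\Phi$, positive roots $\Phi^+$, Weyl group $W$, Weyl vector $\rho$ and Coxeter number $h$. We normalize $(\alpha,\alpha)=2$ for short roots. Let $\ell>h$ be odd and prime to the bad primes of $\Phi$, and let $q\in\C$ be a primitive $\ell$th root of unity. We denote by $U_q(\g)$ Lusztig's quantum group with divided powers, and by $u_q(\g)$ the small quantum group, in which $K_i^\ell=1$. In statements about $u_q(\g)$ we also assume that $\ell$ is prime to the index of the root lattice in the weight lattice. Then $u_q(\g)$ is a ribbon Hopf algebra, and restriction to it is a ribbon functor. All modules are finite dimensional, and $U_q(\g)$-modules are of type 1.

\subsection{Graph invariants from small quantum groups}
Let $\cat$ be the category of $u_q(\g)$-modules. By Ginzburg and Kumar \cite{GK}, $H$ is the coordinate ring of the nilpotent cone $\mathcal N\subset\g$, with linear functions in degree $2$. By Kostant \cite{Ko}, $\mathcal N$ is a complete intersection of dimension $|\Phi|$. Its equations have polynomial degrees $d_i$ with $\sum d_i=\dim\g-|\Phi^+|$. In particular $H$ is Cohen-Macaulay. The support variety of a module $V$ is the zero set of the annihilator of $\Ext^*(V,V)$ in $H$.

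\begin{theorem}\label{T:small}
Let $Z\subset\mathcal N$ have codimension $r\geq1$ and be the zero set of $r$ homogeneous functions of positive degree. Let $I$ be the ideal of modules whose support variety lies in $Z$. The space of traces on $I$ is
\begin{enumerate}
\item zero if $r$ is odd;
\item infinite dimensional if $r$ is even and $r<|\Phi|$;
\item one dimensional if $r=|\Phi|$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equations $\zeta$ of $Z$ form a regular sequence, and $I=I(\zeta)$ by the Nullstellensatz. We use \eqref{E:dim}. If $r$ is odd, only odd degrees occur in it, and $H$ vanishes in these degrees.

If $r<|\Phi|$, then $H/(\zeta)$ is infinite dimensional and generated in degree $2$. So it is non-zero in every even degree $\geq0$. For even $r$, every term of \eqref{E:dim} is therefore positive.

If $r=|\Phi|$, the Hilbert series of $H/(\zeta)$ is the polynomial
$$(1-z^2)^{-\dim\g}\prod_i(1-z^{2d_i})\prod_j(1-z^{e_j}).$$
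It is monic of degree $\sum e_j-r$. So only $m_1=\dots=m_r=1$ contributes to \eqref{E:dim}, and it contributes $1$.
\end{proof}

In case (3) we have $Z=\{0\}$, and we find again the known unique trace on projective modules \cite{GKP2}. In case (2) we get infinitely many linearly independent invariants of graphs in $\links_I$. By contrast, an ideal generated by a simple object has at most one, up to a scalar.

\subsection{Link invariants from $U_q(\g)$ at roots of unity}\label{SS:Uq}
Let $\cat$ be the category of $U_q(\g)$-modules. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible module of highest weight $\lambda$, let $\chi(\lambda)$ be the Weyl character, and set
$$\Phi^+_\lambda=\{\alpha\in\Phi^+:\ \ell\text{ divides }(\lambda+\rho,\alpha)\},\qquad a(\lambda)=|\Phi^+_\lambda|.$$
Let $R=\C[[v-q]]$, $\{m\}=v^m-v^{-m}$ and $\pi=\{\ell\}$. Then $\pi$ generates the maximal ideal of $R$, the element $\{m\}$ is a unit if $\ell\nmid m$, and
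\begin{equation}\label{E:braces}
\{-m\}=-\{m\},\qquad\{m+\ell\}\equiv\{m\}\bmod\pi,\qquad\{\ell m\}\equiv m\pi\bmod\pi^2.
\end{equation}
The group $W_\ell=W\ltimes\ell\Z\Phi$ is a Coxeter group generated by the reflections in the walls of the alcove
$$B=\{z:\ -\ell<(z,\alpha^\vee)<0\text{ for all }\alpha\in\Phi^+\}.$$
Weights $\lambda$ and $\mu$ are \emph{linked} if $\lambda+\rho$ and $\mu+\rho$ lie in the same $W_\ell$-orbit. Such an orbit meets the closure of $B$ in one point $\nu$. Let $y_\mu$ be the shortest element of $W_\ell$ with $y_\mu\nu=\mu+\rho$. We use three known results.

\begin{enumerate}
\item[(A)] The tilting modules form a subcategory $\TT$ as in Proposition \ref{P:tilt}. The category $\cat$ is the direct sum of subcategories indexed by linkage classes. See \cite{Ja,Gr}.

\item[(B)] The category $\TT$ is obtained from the ribbon category $\TT_R$ of tilting modules over $R$ by reducing the spaces of morphisms modulo $\pi$. The objects all of whose endomorphisms in $\TT_R$ have categorical trace in $\pi^aR$ form an ideal $N_a$ of $\TT$. The reduction of $\pi^{-a}\tr$ is a trace on $N_a$. See \cite{HW}. Over the field of fractions of $R$, an object of $\TT_R$ is a direct sum of absolutely simple Weyl modules, and the one of highest weight $\mu$ has quantum dimension
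$$D(\mu)=\prod_{\alpha\in\Phi^+}\frac{\{(\mu+\rho,\alpha)\}}{\{(\rho,\alpha)\}}.$$

\item[(C)] Lusztig's character formula holds: $\operatorname{ch}V_\lambda=\sum_\mu m_{\lambda\mu}\chi(\mu)$, where $\mu$ runs over the dominant weights linked to $\lambda$ and
$$m_{\lambda\mu}=(-1)^{l(y_\lambda)-l(y_\mu)}P_{y_\mu,y_\lambda}(1).$$
Here $P$ is a parabolic Kazhdan-Lusztig polynomial for the stabilizer of $\nu$. It vanishes unless $y_\mu\leq y_\lambda$, and its coefficients are non-negative \cite{KT}. See \cite[Section 3]{DNP} for this form of the statement.
\end{enumerate}

Define
$$\Dim V_\lambda=\sum_\mu m_{\lambda\mu}D(\mu)\in R,\qquad n(\lambda)=\sum_\mu|m_{\lambda\mu}|\prod_{\gamma\in\Phi_\mu^+}\frac{(\mu+\rho,\gamma)}{\ell}.$$
The number $n(\lambda)$ is a positive integer, since $m_{\lambda\lambda}=1$. The next lemma is due to Drupieski, Nakano and Parshall \cite[Sections 2 and 3]{DNP}. We give a proof that also applies in Subsection \ref{SS:p}.

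\begin{lemma}\label{L:DNP}
Let $a=a(\lambda)$. If $\mu$ is dominant and linked to $\lambda$, then $D(\mu)\in\pi^aR$. There is a unit $\kappa\in R$ such that $\Dim V_\lambda\equiv\kappa\,n(\lambda)\,\pi^a\bmod\pi^{a+1}$.
\end{lemma}
\begin{proof}
Let $\Psi$ be the set of roots $\alpha$ such that $\ell$ divides $(\nu,\alpha)$ and $(z-\nu,\alpha)<0$ for $z\in B$. Let $\Psi'$ be the set of positive roots $\alpha$ with $\ell\nmid(\nu,\alpha)$. Then $\Psi\cup\Psi'$ contains exactly one root of each pair $\pm\alpha$.

Let $x\in W$ be the linear part of $y=y_\mu$. Take $\gamma\in\Phi^+_\mu$. The reflection hyperplane $(z-y\nu,\gamma)=0$ does not separate $B$ from $yB$, for otherwise the reflection would shorten $y$ without changing $y\nu$. On $B$ we have $(z,\gamma)<0<(y\nu,\gamma)$. Hence $(z-y\nu,\gamma)<0$ on $yB$, which means that $x^{-1}\gamma\in\Psi$. Since $(y\nu,x\alpha)\equiv(\nu,\alpha)\bmod\ell$ for all roots $\alpha$, it follows that $x\Psi=\Phi_\mu^+$. In particular $a(\mu)=a$.

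By the first relation in \eqref{E:braces},
$$\prod_{\alpha\in\Phi^+}\{(y\nu,\alpha)\}=\pm\det(x)\prod_{\alpha\in\Psi'}\{(y\nu,x\alpha)\}\prod_{\gamma\in\Phi^+_\mu}\{(y\nu,\gamma)\},$$
where the sign depends only on $\nu$, and $\det(x)=(-1)^{l(y)}$. Modulo $\pi$, the product over $\Psi'$ is a unit depending only on $\nu$. The denominator of $D(\mu)$ is a unit by the assumptions on $\ell$. So there is a unit $\kappa_\nu$, independent of $\mu$, with
$$D(\mu)\equiv\kappa_\nu(-1)^{l(y_\mu)}\pi^a\prod_{\gamma\in\Phi_\mu^+}\frac{(\mu+\rho,\gamma)}{\ell}\mod\pi^{a+1}.$$
Multiply by $m_{\lambda\mu}$ and sum over $\mu$. By (C), $(-1)^{l(y_\mu)}m_{\lambda\mu}=(-1)^{l(y_\lambda)}|m_{\lambda\mu}|$.
\end{proof}

\begin{theorem}\label{T:Uq}
\begin{enumerate}
\item For $0\leq a\leq|\Phi^+|$, the thick ideal $\overline{N_a}$ contains $V_\lambda$ if and only if $a(\lambda)\geq a$. It has a unique trace $t^a$ extending the one in {\rm(B)}. The modified dimension $\qd_a(V_\lambda)=t^a_{V_\lambda}(\Id)$ is the reduction of $\pi^{-a}\Dim V_\lambda$ modulo $\pi$. It is non-zero if and only if $a(\lambda)=a$.
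\item Every irreducible $U_q(\g)$-module is ambidextrous.
\item Let $J=V_\lambda$ and $V_\mu\in I_J$. Then $a(\mu)\geq a(\lambda)$. The non-zero traces on $I_J$ give $V_\mu$ a non-zero modified dimension if and only if $a(\mu)=a(\lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose $a(\lambda)\geq a$. Let $Y$ be a tilting module in the linkage class of $\lambda$, and let $f$ be an endomorphism of $Y$ in $\TT_R$. Its categorical trace is $\sum_\mu\kappa_\mu D(\mu)$, where $\kappa_\mu$ is the ordinary trace of $f$ on the multiplicity space of the Weyl module of highest weight $\mu$ over the field of fractions. Each $\kappa_\mu$ is a sum of eigenvalues of $f$. So it is integral over $R$ and lies in $R$. By Lemma \ref{L:DNP}, $Y\in N_a$. Taking $\lambda=(\ell-1)\rho$ shows that $N_a\neq0$, so Proposition \ref{P:tilt} gives $t^a$.

By (A), $V_\lambda$ is isomorphic in $\DD$ to a bounded complex of tilting modules in its linkage class. Thus $V_\lambda\in\overline{N_a}$. For any bounded complex $X$ of tilting modules isomorphic to an irreducible module $V_\lambda$, comparing characters gives
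$$\sum_i(-1)^i\dim_{\TT_R}(X^i)=\Dim V_\lambda.$$
So the formula for $\qd_a$ follows from Proposition \ref{P:lef}. The same identity shows that $V_\lambda\in\overline{N_a}$ implies $\Dim V_\lambda\in\pi^aR$. As $n(\lambda)$ is a unit in $R$, the valuation of $\Dim V_\lambda$ is exactly $a(\lambda)$ by Lemma \ref{L:DNP}. This proves the remaining claims.

(2) Let $V=V_\lambda$, $a=a(\lambda)$ and $f\in\End(V\otimes V)$. We have $t^a_V(\tr_Lf)=t^a_V(\tr_Rf)$ as in Lemma \ref{L:cut}. By (1), $t^a_V$ is injective on $\End(V)=\C\Id_V$.

(3) Let $a=a(\lambda)$. Then $I_J\subset\overline{N_a}$, and $t^a$ restricts to a non-zero trace on $I_J$. A trace on $I_J$ is determined by its value on $\Id_J$, so every such trace is a multiple of this restriction. Now apply (1).
\end{proof}

Thus $\qd_a(V)\langle T_V\rangle$, where $F(T_V)=\langle T_V\rangle\Id_V$, is an invariant of links and graphs having a color $V=V_\lambda$ with $a(\lambda)=a$. The other colors are arbitrary, and the value on the $V$-colored unknot is non-zero. Part (3) has the form of the generalized Kac-Wakimoto conjecture of \cite{GKP1}, with $|\Phi^+|-a(\lambda)$ in place of the atypicality.

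Ambidexterity over $u_q(\g)$ is a stronger condition, since $V\otimes V$ may have more endomorphisms.

\begin{corollary}\label{C:u}
Every irreducible $u_q(\g)$-module is ambidextrous.
\end{corollary}
\begin{proof}
Such a module is the restriction of $V=V_\lambda$ for a restricted weight $\lambda$. Identify $\End_\C(X)$ with $X\otimes X^*$. Then $\tr_R$ is the morphism $\Id\otimes d'_V\otimes\Id$, and conjugation by $c_{V,V}$ is a morphism too. So $\tr_R-\tr_L:\End_\C(V\otimes V)\to\End_\C(V)$ is a morphism of $U_q(\g)$-modules. On $u_q(\g)$-invariants it gives a morphism of $U_q(\g)$-modules
$$\Delta:\End_{u_q(\g)}(V\otimes V)\to\End_{u_q(\g)}(V)=\C.$$
Here $U_q(\g)$ acts through the quantum Frobenius map to $U(\g)$, so the source is semisimple. By Theorem \ref{T:Uq}(2), $\Delta$ vanishes on the invariants $\End_{U_q(\g)}(V\otimes V)$. Since the target is trivial, $\Delta$ also vanishes on the non-trivial irreducible summands. So $\Delta=0$.
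\end{proof}

\subsection{Ambidextrous objects from algebraic groups}\label{SS:p}
Let $G$ be the simple, simply connected algebraic group with root system $\Phi$ over an algebraically closed field $K$ of characteristic $p$. The modules over its Frobenius kernel $G_1$ are the restricted modules of its Lie algebra. For $\mathfrak{sl}(2)$ and $p>2$, the irreducible ones are ambidextrous by \cite{GKP1}.

\begin{theorem}\label{T:p}
There is a number $p_0$, depending only on $\Phi$, such that for $p\geq p_0$ all irreducible $G$-modules and all irreducible $G_1$-modules are ambidextrous.
\end{theorem}
\begin{proof}
Take $\ell=p>h$, let $R$ be the ring of Witt vectors of $K$, and put $\{m\}=m$ and $\pi=p$. Then \eqref{E:braces}, (A) and (B) hold for $G$, see \cite{Ja,HW,Gr}. For large $p$, (C) holds for all restricted $\lambda$ by \cite{AJS}; see also \cite[Section 4]{DNP}. So Lemma \ref{L:DNP} holds for these $\lambda$.

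Rescaling by $1/p$ identifies all the groups $W_p$. The integer $n(\lambda)$ depends only on $y_\lambda$ and the stabilizer of $\nu$. Indeed, these determine the $y_\mu$, the $m_{\lambda\mu}$, and the rescaled reflection hyperplanes through each $\mu+\rho$. For restricted $\lambda$, the point $(\lambda+\rho)/p$ lies in a bounded set independent of $p$, so $y_\lambda$ lies in a finite set independent of $p$. Hence $n(\lambda)$ is bounded, and it is a unit in $R$ for large $p$. The proof of Theorem \ref{T:Uq} now shows that $V=V_\lambda$ is ambidextrous over $G$ for restricted $\lambda$.

The $G$-module $\End_{G_1}(V\otimes V)$ is the Frobenius twist of a module $M$. Every weight $\omega$ of $M$ satisfies $(p\omega,\alpha^\vee)\leq4(p-1)(h-1)$ for all roots $\alpha$. So $(\omega+\rho,\alpha^\vee)<5h$. If $p\geq5h$, the highest weights of the composition factors of $M$ lie in the lowest dominant alcove, and $M$ is semisimple by the linkage principle \cite{Ja}. The proof of Corollary \ref{C:u} then shows that $V$ is ambidextrous over $G_1$. Every irreducible $G_1$-module is of this form.

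For a general dominant weight we use induction on the number of its $p$-adic digits. By Steinberg's tensor product theorem, the irreducible module is $V\otimes U$, where $V$ is as above and $U$ is the Frobenius twist of an irreducible module whose highest weight has fewer digits. The twist is a fully faithful symmetric tensor functor, so $U$ is ambidextrous. After reordering the factors, a $G$-endomorphism $f$ of $(V\otimes U)^{\otimes2}$ is a $G$-invariant element of
$$\End_{G_1}(V\otimes V)\otimes\End_K(U\otimes U).$$
On the first factor both partial traces are given by the same $G$-invariant linear form $\sigma$. So $f'=(\sigma\otimes\Id)(f)$ lies in $\End_G(U\otimes U)$, and
$$\tr_L(f)=\Id_V\otimes\tr_L(f')=\Id_V\otimes\tr_R(f')=\tr_R(f).$$
This completes the induction.
\end{proof}

\begin{remark}
(1) Theorem \ref{T:p} does not extend to non-restricted modules of the Lie algebra, already for $\mathfrak{sl}(2)$, see \cite{GKP1}. We do not know whether it holds for all $p$.\\
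(2) The invariants of Theorem \ref{T:small}(2) are linearly independent on graphs with coupons. We have not determined how many of them remain independent on links.
\end{remark}

\end{document}
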